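\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}

\title[Small values of binary forms]{Small Values of Binary Forms:\\ An Elementary Proof of Akhtari's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Akhtari's bound for the number of primitive solutions of $0<|F(x,y)|\le m$, where $F$ is a binary form of degree $n\ge3$ whose discriminant $D$ is large in terms of $m$. Linear forms in logarithms are replaced by one explicit sum of integrals, like those in Hermite's proof that $e$ is transcendental. The argument does not require $F$ to be irreducible, and it extends the range of $m$ from about $|D|^{\frac1{4(n-1)}}$ to about $|D|^{\frac1{2(n-1)}}$.
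\end{abstract}
\maketitle

\section{Introduction and statements of the results}

Let $F\in\mathbb Z[x,y]$ be a binary form of degree $n\ge3$ and discriminant $D\neq0$, and let $2q$ be the number of non-real roots of $F(X,1)$. For a positive integer $m$, consider the Thue inequality
\begin{equation}\label{thue}
0<|F(x,y)|\le m .
\end{equation}

\textbf{Definition.} By a \emph{solution} we always mean a primitive one, that is, a pair of coprime integers satisfying \eqref{thue}. Pairs that differ only in sign are identified.

Thue \cite{Thu} proved that the number of solutions is finite. For $m=1$, Bombieri and Schmidt \cite{BS} bounded it by a constant multiple of $n$. When $|D|$ is large in terms of $m$, bounds linear in $n$ were obtained by Evertse and Gy\H{o}ry \cite{EG} and by Gy\H{o}ry \cite{Gy}, and for the equation $|F(x,y)|=m$ by Stewart \cite{St}. Our purpose is to give a simple proof of the following result, which is Theorem 1.1 of \cite{Ak}.

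\begin{thm}[Akhtari]\label{akh}
Suppose that $F$ is irreducible, that $0<\epsilon<\frac1{4(n-1)}$, and that
$$
m\le\frac{|D|^{\frac1{4(n-1)}-\epsilon}}{(3.5)^{n/2}\,n^{\frac n{4(n-1)}}}.
$$
Then the number of solutions of \eqref{thue} is at most
$$
\begin{cases}
7n-12q+\frac{n-q}{2(n-1)\epsilon}&\text{if } n\ge5,\\[3pt]
9n-16q+\frac{n-q}{2(n-1)\epsilon}&\text{if } n=3,4.
\end{cases}
$$
In particular, these bounds hold with $q$ replaced by $0$.
\end{thm}

The proof in \cite{Ak} divides the solutions into three ranges. For the largest ones it uses the geometry of a logarithmic curve, an exponential gap principle, estimates for $S$-units and $S$-regulators, and Matveev's bound for linear forms in logarithms.

For $m=1$ there are sharper recent results. G.~V.~Chudnovsky \cite{Ch} treats forms of large discriminant and degree $n\ge4$, assuming an $abc$ inequality when there are real roots. D.~V.~and G.~V.~Chudnovsky \cite{CC} treat cubic and quartic forms by means of a spectral height inequality.

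We use none of these tools, and we prove more than Theorem \ref{akh}.

\begin{thm}\label{main}
Suppose that $0<\epsilon<\frac1{2(n-1)}$ and that
$$
m\le\frac{|D|^{\frac1{2(n-1)}-\epsilon}}{(3.5)^{n/2}}.
$$
Then, whether or not $F$ is irreducible, the number of solutions of \eqref{thue} is at most
$$
\begin{cases}
7n-13q+\frac{n-q}{(n-1)\epsilon}&\text{if } n\ge5,\\[3pt]
9n-17q+\frac{n-q}{(n-1)\epsilon}&\text{if } n=3,4.
\end{cases}
$$
\end{thm}

To deduce Theorem \ref{akh}, square its hypothesis, note that $m\le m^2$, and apply Theorem \ref{main} with $2\epsilon$ in place of $\epsilon$. Theorem \ref{main} also contains Theorem 1.2 of \cite{Ak}, on the equation $|F(x,y)|=m$.

In Section \ref{prelim} we choose a norm adapted to $F$. This choice comes from the reduction theory of Julia, Stoll and Cremona (see \cite{SC}), and Thunder \cite{Th} has used it in counting problems. In Section \ref{small} we count the small solutions by the method of Bombieri and Schmidt \cite{BS}, which is also used in \cite{EG, St, Ak}. A projective version close to ours, including the use of the distance from a non-real root to its conjugate, appears in \cite[Section 3]{Ch}. Section \ref{gap} contains the usual gap principle, which goes back to Lewis and Mahler \cite{LM}.

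The main simplification is in Section \ref{integrals}. As in Thue's method, one very large solution is used to bound the others. We move that solution to infinity, so that $F$ becomes a polynomial $g$ with one distant root and a tight cluster of $n-1$ roots. A second solution supplies weights for which a weighted sum of the integrals of $g^N$ up to the roots is a rational number with controlled denominator. If the second solution is too large, then for a suitable $N$ the term from the distant root is tiny, yet larger than all the others together. This is impossible. Because one term dominates, we need neither Siegel's lemma nor a zero estimate.

Integrating a power of a polynomial between its roots is Hermite's idea \cite{He}. For cubic forms, explicit approximations are familiar from the hypergeometric method of Thue, Siegel and Evertse (see \cite{Ev}). We do not know of an earlier use of the sum in Lemma \ref{rational}.

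\section{Preliminaries and Notation}\label{prelim}

From now on we assume the hypotheses of Theorem \ref{main}. Put
$$
r=n-2q,\qquad \theta=2(n-1)\epsilon,\qquad \Delta=|D|^{\frac1{2(n-1)}} .
$$
Then $0<\theta<1$ and
\begin{equation}\label{hyp}
(3.5)^{n/2}m\le\Delta^{1-\theta}\le\Delta .
\end{equation}

\subsection{A norm adapted to the form}
For $u,v\in\mathbb C^2$, let $[u,v]=u_1v_2-u_2v_1$, and let $|u|$ be the Hermitian length of $u$. Write
$$
F(\x)=\pm H\prod_{i=1}^n[\x,\alpha_i],\qquad H>0,
$$
where $\alpha_1,\dots,\alpha_r\in\mathbb R^2$ and the other vectors $\alpha_i\in\mathbb C^2$ form $q$ conjugate pairs. We call the $\alpha_i$ the \emph{roots}. Any two of them form a basis of $\mathbb C^2$.

Let $A\in SL_2(\mathbb R)$ have operator norm $M$. Then all the lengths $|A\alpha_i|$ are $\gg_F M^{-1}$, and all but at most one are $\gg_F M$. Hence $\prod_i|A\alpha_i|\gg_F M^{n-2}$, and this product attains a minimum on $SL_2(\mathbb R)$. Fix a minimizing $A$ and put $\|u\|=|Au|$. Rescale the roots by positive numbers, changing $H$ accordingly, so that $\|\alpha_i\|=1$ for all $i$. The minimum is then $1$.

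We use the chordal metric on the projective line,
$$
d(u,v)=\frac{|[u,v]|}{\|u\|\,\|v\|}\le1 .
$$
It satisfies the triangle inequality and is invariant under complex conjugation.

For $0\ne\x\in\mathbb R^2$, let $\x^*$ be the real vector that is orthogonal to $\x$ for our norm and satisfies $[\x,\x^*]=1$. Thus $\|\x^*\|=1/\|\x\|$. For $\rho>0$, the map $u\mapsto(\rho^{1/2}[u,\x^*],\,\rho^{-1/2}[\x,u])$ lies in $SL_2(\mathbb R)$. Since $|[\alpha_i,\x^*]|\le1/\|\x\|$, minimality gives
\begin{equation}\label{min}
\prod_{i=1}^n\left(\frac{\rho}{\|\x\|^2}+\frac{|[\x,\alpha_i]|^2}{\rho}\right)\ge1 .
\end{equation}

\subsection{Distances between the roots}
Put $d_{ij}=d(\alpha_i,\alpha_j)$ and $\kappa_i=\prod_{j\ne i}d_{ij}$, so that $\kappa_i\le d_{ij}\le1$ for $j\neq i$. By the definition of the discriminant,
\begin{equation}\label{disc}
\prod_{i=1}^n\kappa_i^{1/2}=\prod_{i<j}d_{ij}=(\Delta/H)^{n-1}.
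\end{equation}

\begin{lemma}\label{roots}
We have
$$
H\ge(8/7)^{n/2}\Delta\ge2^nm\qquad\text{and}\qquad\kappa_i\ge16H^{1-n}.
$$
If $n=3$ and $\alpha_i$ is real, then $\kappa_i\ge1/4$.
\end{lemma}

\begin{proof}
Let $W$ be the $2\times n$ matrix with columns $A\alpha_i$. The Hermitian matrix $W\overline W^{\,t}$ has trace $n$, so the Cauchy--Binet formula gives
$$
\sum_{i<j}d_{ij}^2=\det\big(W\overline W^{\,t}\big)\le n^2/4 .
$$
The arithmetic mean of the $d_{ij}^2$, and hence their geometric mean, is therefore at most $\frac n{2(n-1)}\le\frac34<(\frac78)^2$. With \eqref{disc}, this gives $\Delta/H\le(7/8)^{n/2}$. The inequality $(8/7)^{n/2}\Delta\ge2^nm$ follows from \eqref{hyp}. Next, $\kappa_i\ge(\Delta/H)^{n-1}$ by \eqref{disc}, and $\Delta>4$ by \eqref{hyp}.

Finally, let $n=3$ and let $\alpha_i$ be real. Taking $\x=\alpha_i$ and $\rho=\kappa_i$ in \eqref{min}, we get $1\le\kappa_i\prod_{j\ne i}(2d_{ij}^2/\kappa_i)=4\kappa_i$.
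\end{proof}

\subsection{Solutions as approximations to the roots}
For a solution $\x$, put
$$
w_i(\x)=\max\left(1,\ \frac1{2\|\x\|^2\,d(\x,\alpha_i)}\right).
$$

\textbf{Definition.} A solution $\x$ is \emph{attached} to $\alpha_i$ if $w_i(\x)>1$. It is \emph{large for} $\alpha_i$ if, in addition, $\alpha_i$ is real and $\|\x\|>H\kappa_i^{-1/2}$. It is \emph{small} if it is not large for any root.

\begin{lemma}\label{weights}
\textup{(a)} Every solution $\x$ satisfies $\prod_{i=1}^nw_i(\x)\ge H/(2^nm)$.

\textup{(b)} If $\x$ and $\z$ are distinct solutions attached to $\alpha_i$, and $\|\x\|\le\|\z\|$, then $\|\z\|\ge w_i(\x)\|\x\|$.
\end{lemma}

\begin{proof}
(a) Take $\rho=1/2$ in \eqref{min}. The $i$-th factor is at most $4w_i(\x)^2|[\x,\alpha_i]|^2$, and $\prod_i|[\x,\alpha_i]|\le m/H$.

(b) Since $[\x,\z]$ is a non-zero integer,
$$
\frac1{\|\x\|\,\|\z\|}\le d(\x,\alpha_i)+d(\z,\alpha_i)\le\frac1{2w_i(\x)\|\x\|^2}+\frac1{2\|\x\|\,\|\z\|}.
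$$
Rearranging gives the claim.
\end{proof}

\section{Small Solutions}\label{small}

\begin{lemma}\label{smallcount}
There are at most $r+q+(n+r)/\theta$ small solutions.
\end{lemma}

\begin{proof}
Put $T=(7/8)^{n/2}H$. Lemma \ref{roots} gives $T\ge\Delta$. By Lemma \ref{weights}(a) and \eqref{hyp}, every solution satisfies
\begin{equation}\label{lower}
\prod_{i=1}^nw_i(\x)\ge\frac{T}{(3.5)^{n/2}m}\ge T^\theta>1 .
\end{equation}
In particular, every solution is attached to some root.

Put $Y_i=H\kappa_i^{-1/2}$ if $\alpha_i$ is real, and $Y_i=\kappa_i^{-1/2}$ otherwise, so that $Y_i\ge1$. A small solution $\x$ attached to $\alpha_i$ has $\|\x\|\le Y_i$. For a real root this holds by definition, and for a non-real root it follows from
$$
\kappa_i\le d(\alpha_i,\overline{\alpha_i})\le2d(\x,\alpha_i)<\|\x\|^{-2}.
$$
Thus there are finitely many small solutions.

For each real root and each conjugate pair, discard the longest small solution attached to it, if there is one. Discard also any solution of norm less than $1$. There is at most one of these, because distinct solutions satisfy $\|\x\|\,\|\z\|\ge|[\x,\z]|\ge1$. We have discarded at most $r+q+1$ solutions. Let $\mathfrak X$ be the set of small solutions that remain.

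Fix $i$. List the members of $\mathfrak X$ attached to $\alpha_i$ by increasing norm, followed by the solution discarded for $\alpha_i$. Applying Lemma \ref{weights}(b) to consecutive terms and multiplying, we get $\prod_{\x\in\mathfrak X}w_i(\x)\le Y_i$. Now multiply over all $n$ roots. By \eqref{lower} and \eqref{disc},
$$
T^{\theta|\mathfrak X|}\le\prod_{i=1}^nY_i=\frac{H^{n+r-1}}{\Delta^{n-1}}\le T^{n+r-1}.
$$
The last step holds because $n+r-1\le3(n-1)$ and $(H/T)^3=(8/7)^{3n/2}\le\Delta$. Hence $|\mathfrak X|\le(n+r-1)/\theta$, and so $|\mathfrak X|+1\le(n+r)/\theta$.
\end{proof}

\section{The Gap Principle}\label{gap}

Fix a real root, say $\alpha_1$, and write $\kappa=\kappa_1$ and $w=w_1$. From now on, ``large'' means large for $\alpha_1$. We define the \emph{size} of a large solution $\x$ to be
$$
X=(2\kappa)^{\frac1{n-2}}\|\x\|\le2\|\x\| .
$$

\begin{lemma}\label{large}
Let $\x$ be a large solution of size $X$. Then $X>H$, we have $d(\x,\alpha_j)\ge\kappa/2$ for $j\ge2$, and
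\begin{equation}\label{wsize}
X^{n-2}\le w(\x)\le\frac{HX^{n-2}}{2|F(\x)|}.
\end{equation}
Any other large solution of size $Z\ge X$ satisfies $Z\ge X^{n-1}$.
\end{lemma}

\begin{proof}
We have $(2\kappa)^{1/(n-2)}\ge\kappa^{1/2}$, since $\kappa\le1$ if $n\ge4$ and $\kappa\ge1/4$ if $n=3$. Hence $X>H$. For $j\ge2$,
$$
|d(\x,\alpha_j)-d_{1j}|\le d(\x,\alpha_1)<\frac\kappa{2H^2}\le\frac{d_{1j}}{2n}.
$$
So each of the $n-1$ ratios $d(\x,\alpha_j)/d_{1j}$ lies in $[\frac12,2]$, and so does their product $\omega$. In particular, $d(\x,\alpha_j)\ge\kappa/2$. Moreover,
$$
|F(\x)|\,w(\x)=\tfrac12H\|\x\|^{n-2}\prod_{j\ge2}d(\x,\alpha_j)=\tfrac14\,\omega HX^{n-2}.
$$
This gives \eqref{wsize}, because $H\ge8m$. The last assertion follows from \eqref{wsize} and Lemma \ref{weights}(b).
\end{proof}

\section{Application of Hermite's integrals}\label{integrals}

\subsection{Set up}
We need the elementary Chebyshev-type bound $\operatorname{lcm}(1,\dots,k)\le4^k$ for $k\ge1$. Hanson \cite{Ha} proves it even with $3^k$.

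\begin{lemma}\label{rational}
Let $g(t)=a\prod_{i=1}^n(t-\beta_i)\in\mathbb Z[t]$ have degree $n$ and distinct roots. Let $h\in\mathbb Z[t]$ have degree at most $n-2$, and put $\gamma_i=h(\beta_i)/g'(\beta_i)$. For $b\in\mathbb C$ and an integer $N\ge0$, put
$$
\Lambda_N=\sum_{i=1}^n\gamma_i\int_b^{\beta_i}g(t)^N\,dt .
$$
Then either $\Lambda_N=0$ or $|4a|^{nN+1}|\Lambda_N|\ge1$.
\end{lemma}

\begin{proof}
If $R$ is a polynomial of degree less than $n$, then Lagrange interpolation shows that $a\sum_iR(\beta_i)/g'(\beta_i)$ is the coefficient of $t^{n-1}$ in $R$. In particular $\sum_i\gamma_i=0$, so $\Lambda_N$ does not depend on $b$. Take $b=0$.

Let $L=\operatorname{lcm}(1,\dots,nN+1)$. The polynomial $G(t)=L\,h(t)\int_0^tg^N$ has integer coefficients and degree at most $nN+n-1$. Hence the remainder $R$ of $a^{nN}G$ on division by $g$ has integer coefficients. Therefore
$$
a^{nN+1}L\Lambda_N=a\sum_{i=1}^n\frac{R(\beta_i)}{g'(\beta_i)}
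$$
is an integer. Since $L\le4^{nN+1}$, the lemma follows.
\end{proof}

\begin{prop}\label{key}
Let $E=4(n-1)^2$, and let $\x$ and $\z$ be large solutions of sizes $X$ and $Z$. If $X\ge H^E$, then $Z<X^E$.
\end{prop}

The proof runs to the end of Subsection \ref{choice}. Suppose that $X\ge H^E$ and $Z\ge X^E$, and define $S$ by $Z^{n-2}=X^S$. Then
\begin{equation}\label{absorb}
2^nm\le H,\qquad H^{2(n-1)^2}\le X^{1/2},\qquad S\ge4(n-1)^2(n-2).
\end{equation}
Choose $\x'\in\mathbb Z^2$ with $[\x,\x']=1$. We apply Lemma \ref{rational} to
$$
g(t)=F(t\x+\x'),\qquad h(t)=[\z,\,t\x+\x']^{n-2}.
$$
Here $a=F(\x)$, so $1\le|a|\le m$. The roots $\beta_i$ of $g$ are given by
\begin{equation}\label{beta}
\beta_i\x+\x'=\frac{\alpha_i}{[\x,\alpha_i]} .
\end{equation}
They are distinct, and $\beta_1$ is real.

\subsection{Estimating the weights $\gamma_i$}
By \eqref{beta},
$$
|g'(\beta_i)|=\frac{H\kappa_i}{|[\x,\alpha_i]|^{n-2}},\qquad\text{and so}\qquad|\gamma_i|=\frac{|[\z,\alpha_i]|^{n-2}}{H\kappa_i}.
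$$
By \eqref{wsize} we have $|[\z,\alpha_1]|=1/(2w(\z)\|\z\|)\le1/(2Z^{n-2}\|\z\|)$. For $j\ge2$ we use $|[\z,\alpha_j]|\le\|\z\|$. Since $2\kappa\|\z\|^{n-2}=Z^{n-2}=X^S$, these bounds and Lemma \ref{roots} give
\begin{equation}\label{gamma}
|\gamma_1|\le\frac{X^{-(n-1)S}}H,\qquad
|\gamma_j|\le\frac{X^S}{2H\kappa\kappa_j}\le\tfrac18H^{2n-3}X^S\quad(j\ge2).
\end{equation}

\subsection{Estimating $g$}
There is a real number $c$ with $\x^*=c\x+\x'$, and
$$
|\beta_i-c|=\frac{|[\x^*,\alpha_i]|}{|[\x,\alpha_i]|}=\frac{d(\x^*,\alpha_i)}{\|\x\|^2\,d(\x,\alpha_i)} .
$$
Put
$$
B=\frac{HX^{n-2}}{|a|},\qquad\eta=\frac{H^{n-1}}{2X^2}<1 .
$$
Since $d(\x^*,\alpha_1)\ge1-d(\x,\alpha_1)\ge\frac12$, Lemmata \ref{large} and \ref{roots} give
$$
8\le w(\x)\le|\beta_1-c|\le2w(\x)\le B
$$
and
$$
|\beta_j-c|\le\frac2{\kappa\|\x\|^2}\le\frac8{\kappa X^2}\le\eta\qquad(j\ge2).
$$
Let $b$ be whichever of $c\pm\eta$ is nearer to $\beta_1$. Then $g$ has no zero strictly between the real numbers $b$ and $\beta_1$. Put
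$$
\lambda=n(n-2)+\tfrac12,\qquad\mu=n-\tfrac12 .
$$

The segment from $b$ to $\beta_1$ has length at most $B$, and on it $|t-\beta_i|\le2B$ for all $i$. By \eqref{absorb} and $n+3\le2(n-1)^2$, on this segment we have
\begin{equation}\label{long}
|4a|^n|g(t)|\le8^nm\,(HX^{n-2})^n\le H^{n+3}X^{n(n-2)}\le X^\lambda .
\end{equation}

For $j\ge2$, the segment from $b$ to $\beta_j$ lies in the disc $|t-c|\le\eta$ and has length at most $2\eta$. In this disc $|t-\beta_1|\le2B$, and $|t-\beta_i|\le2\eta$ for $i\ge2$. By \eqref{absorb} and $n+1\le(n-1)^2$, in the disc we have
\begin{equation}\label{short}
\begin{split}
|4a|^n|g(t)|&\le2(4m)^nHX^{n-2}\big(H^{n-1}X^{-2}\big)^{n-1}\\
&\le H^{n+1+(n-1)^2}X^{-n}\le X^{-\mu}.
\end{split}
\end{equation}

\subsection{Choosing $N$}\label{choice}
We separate the first term of $\Lambda_N$ from the others by putting
$$
U_N=|4a|^{nN+1}\left|\gamma_1\int_b^{\beta_1}g^N\right|,\qquad
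V_N=|4a|^{nN+1}\sum_{j=2}^n\left|\gamma_j\int_b^{\beta_j}g^N\right| .
$$
From \eqref{gamma}, \eqref{short} and \eqref{absorb}, we get
\begin{align}
U_0&\le4|a|B|\gamma_1|\le4X^{n-2-(n-1)S}\le\tfrac12X^{\mu-1-(n-1)S}\le\tfrac12,\label{U}\\
V_N&\le4m(n-1)\cdot\tfrac18H^{2n-3}X^S\cdot2\eta X^{-N\mu}\le\tfrac12X^{S-\frac32-N\mu}.\label{V}
\end{align}
In \eqref{V} we used $m(n-1)\le H$ and $H^{3n-3}\le X^{1/2}$.

Since $g$ has constant sign between $b$ and $\beta_1$, inequality \eqref{long} gives $U_{N+1}\le X^\lambda U_N$. Also $U_N\to\infty$: we have $\gamma_1\ne0$, and there is an integer strictly between $b$ and $\beta_1$, at which $|4a|^n|g|\ge4^n$. We may therefore choose $N\ge0$ with
$$
U_N\le\tfrac12<U_{N+1}.
$$
Then $\frac12<X^{(N+1)\lambda}U_0$, so \eqref{U} gives
\begin{equation}\label{first}
(N+1)\lambda>(n-1)S-(\mu-1).
\end{equation}
If $V_N<U_N$, then $0<|4a|^{nN+1}|\Lambda_N|<1$, contrary to Lemma \ref{rational}. Hence $V_N\ge U_N>\frac12X^{-\lambda}$, and \eqref{V} gives
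\begin{equation}\label{second}
(N+1)\mu<S+\lambda+\mu-\tfrac32 .
\end{equation}
Eliminating $N$ from \eqref{first} and \eqref{second}, we obtain
$$
\big((n-1)\mu-\lambda\big)S<\lambda(\lambda+\mu)+\mu(\mu-1)-\tfrac32\lambda .
$$
Here
$$
(n-1)\mu-\lambda=\tfrac n2,\qquad\lambda+\mu=n(n-1),\qquad\mu(\mu-1)=\lambda+\tfrac14<\tfrac32\lambda .
$$
Thus $S<2(n-1)\lambda$. Since $\lambda<2(n-1)(n-2)$ for $n\ge3$, this contradicts \eqref{absorb}. Proposition \ref{key} is proved. \qed

\subsection{Completing the proof of Theorem \ref{main}}
Put $k=3$ if $n\ge5$, and $k=4$ if $n=3,4$. In both cases $(n-1)^k\ge E$. Suppose that $2k+1$ solutions are large for the same real root, with sizes $X_0\le\dots\le X_{2k}$. By Lemma \ref{large},
$$
X_k\ge X_0^{E}>H^E\qquad\text{and}\qquad X_{2k}\ge X_k^E ,
$$
which contradicts Proposition \ref{key}. So each of the $r$ real roots has at most $2k$ large solutions. Together with Lemma \ref{smallcount}, this bounds the total number of solutions by
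$$
(2k+1)r+q+\frac{n+r}\theta=(2k+1)n-(4k+1)q+\frac{n-q}{(n-1)\epsilon}.
$$
This proves Theorem \ref{main}, and with it Theorem \ref{akh}. \qed

\end{document}
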